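\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\rn}{\mathcal{RN}}
\DeclareMathOperator{\cine}{Cin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the dichotomy of Nikodym sets and local smoothing estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an analytic function $\gamma$ of two variables, consider
\[
\mc{M}_{\gamma,\epsilon}f(x,y):=\sup_{|v|\le\epsilon}\int_{-\epsilon}^{\epsilon}|f(x-\theta,y-\gamma(v,\theta))|\,d\theta .
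\]
Chen and Guo decided when this operator is bounded on some $L^p(\R^2)$ with $p<\infty$, and found its critical exponent $p_\gamma$. We give a short proof of both results.
\begin{enumerate}
\item One elementary construction handles every strongly degenerate $\gamma$.
\item The exponent $p_\gamma$ is given by a formula, which agrees with the algorithm of Chen and Guo.
\item The bound for $p>p_\gamma$ follows from one decomposition into boxes, all of which are estimated in the same way. Beyond textbook harmonic analysis, it uses only the Newton--Puiseux theorem and a non-sharp local smoothing estimate for one constant coefficient wave equation.
\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $\gamma(v,\theta)$ is real analytic near the origin, and
\begin{equation}\label{normal}
\gamma(0,0)=\gamma_\theta(0,0)=0,\qquad \gamma_{v\theta}\not\equiv0 .
\end{equation}
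These are the standing assumptions of Chen and Guo \cite{CG24}. For small $\epsilon>0$ we study
\begin{equation}
\mc{M}_{\gamma,\epsilon}f(x,y):=\sup_{|v|\le\epsilon}\int_{-\epsilon}^{\epsilon}|f(x-\theta,y-\gamma(v,\theta))|\,d\theta .
\end{equation}
By positivity, it makes no difference below whether one uses this sharp cutoff or smooth amplitudes supported near the origin. It is enough to test $L^p$ bounds on non-negative $f\in C_c^\infty(\R^2)$, since they then extend by monotone convergence and majorization.

For a convergent series $\Gamma(v,t)=\sum c_{\mfp,\mfq}v^{\mfp}t^{\mfq}$ in $t$ and some root $v^{1/M}$, the \underline{reduced Newton polyhedron} $\rn(\Gamma)$ is the convex hull of the quadrants $(\mfp,\mfq)+[0,\infty)^2$ with $c_{\mfp,\mfq}\ne0$ and $\mfq\ge1$. The \underline{cinematic curvature} of Sogge \cite{Sog91} is
\begin{equation}
\cine(\gamma):=\gamma_{\theta\theta}\gamma_{v\theta\theta}-\gamma_{v\theta}\gamma_{\theta\theta\theta}.
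\end{equation}
It is the Jacobian of $(\theta,v)\mapsto(\gamma_\theta,\gamma_{\theta\theta})$, so it commutes with substitutions $\theta=r(v)+t$.

\subsection{The degeneracy condition}

Write
\begin{equation}\label{defa}
\gamma(v,\theta)=v^aH(\theta)+O(|v|^{a+1}),\qquad a\ge0,\quad H\not\equiv0 .
\end{equation}

\begin{definition}\label{defdeg}
The function $\gamma$ is strongly degenerate if $\cine(\gamma)\equiv0$, or if $a\ge1$ and $\cine(v^aH)\equiv0$.
\end{definition}

This restates \cite[Definition 1.1]{CG24}, where our second alternative appears as two conditions:
\begin{enumerate}
\item[(i)] $\rn(\gamma)$ has a single vertex $(\mfp,1)$, with $\mfp\ge1$, and $\cine\big(\sum_{\mfq\ge1}c_{\mfp,\mfq}v^{\mfp}\theta^{\mfq}\big)\equiv0$;
\item[(ii)] $H$ is constant (which forces $a\ge1$).
\end{enumerate}
Indeed, for $a\ge1$ the function
\begin{equation}\label{wronsk}
v\cine(v^aH)=av^{2a}\big((H'')^2-H'H'''\big)
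\end{equation}
vanishes identically exactly when $H'=Ae^{B\theta}$. If $A=0$ this is (ii), and if $A\neq0$ it gives (i). Conversely, if (i) holds and (ii) fails, then $\mfp=a$ and $\cine(v^aH)\equiv0$.

\begin{theorem}[{\cite[Theorem 1.2]{CG24}}]\label{thmA}
There exist $\epsilon>0$ and $p<\infty$ for which $\mc{M}_{\gamma,\epsilon}$ is bounded on $L^p(\R^2)$ if and only if $\gamma$ is not strongly degenerate.
\end{theorem}

\subsection{The critical exponent}

A \underline{shift} is a real convergent series $r(v)$ in some $v^{1/M}$, $v\ge0$, with $r(0)=0$. For a function $F(v,\theta)$ we put $F_r(v,t):=F(v,r(v)+t)$.

\begin{definition}
Let $\mfp_0$ be the order of vanishing of $\Gamma(v,0)$. The vertical Newton distance of $\Gamma$ is
\begin{equation}
\mf{d}(\Gamma):=\inf\{\mfq:(\mfp_0,\mfq)\in\rn(\Gamma)\},
\end{equation}
with $\mf{d}(\Gamma):=0$ when $\mfp_0=\infty$. Writing $\gamma^\pm(v,\theta):=\gamma(\pm v,\theta)$, set
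\begin{equation}\label{defp}
p_\gamma:=\max\Big\{2,\ \sup_r\mf{d}(\gamma^+_r),\ \sup_r\mf{d}(\gamma^-_r)\Big\},
\end{equation}
where $r$ runs over all shifts.
\end{definition}

The distance $\mf{d}$ comes from \cite{CG24}, and \eqref{defp} is modelled on Varchenko's height \cite{Var76}. In \cite{CG24} the exponent is defined by an algorithm instead. Lemma \ref{lemalg} shows that the two definitions agree.

\begin{theorem}[{\cite[Theorem 1.4]{CG24}}]\label{thmB}
Suppose that $\gamma$ is not strongly degenerate. Then $p_\gamma<\infty$, and there is $\epsilon>0$ such that $\mc{M}_{\gamma,\epsilon}$ is bounded on $L^p(\R^2)$ for all $p>p_\gamma$. If $p<p_\gamma$, it is unbounded for every $\epsilon>0$.
\end{theorem}

Several cases are older. The model $\gamma=v(1+\theta^2)$, with $p_\gamma=2$, is due to Bourgain \cite{Bou86}; the approach through local smoothing is that of Sogge \cite{Sog91} and Mockenhaupt, Seeger and Sogge \cite{MSS92,MSS93}. Iosevich \cite{Ios94} treated $v(1+\theta^k)$, where $p_\gamma=k$. Marletta and Ricci \cite{MR98} treated $v\theta^2$ and Li \cite{Li18} treated $\theta^2+v\theta^k$; in both cases $p_\gamma=2$. More recently, Chang, Chen, Guo, Shen, Yang and Zahl \cite{CCGSYZ26} characterized the existence of Nikodym sets for much more general analytic families. They refer to \cite{CG24} for the boundedness problem considered here, and we know of no other proof of the two theorems.

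The proof in \cite{CG24} distinguishes four kinds of vertices of the Newton diagram, with subcases, as well as good and bad parts of edges. It iterates this analysis, and runs a second resolution of singularities inside it. It also uses a maximal estimate of Zahl \cite{Zah23} and the Nikodym sets of Chang and Cs\"ornyei \cite{CC19}.

We keep the analytic scheme of \cite{CG24}: a Littlewood--Paley decomposition in $y$ adapted to the size of $v$, Sobolev embedding, and a sharp $L^2$ estimate played against a crude local smoothing estimate. The rescaling limit in Section \ref{secnik} and the examples for sharpness are also essentially theirs. The savings come from three observations.
\begin{enumerate}
\item[(1)] Measure $\theta$ from the nearest root of $\gamma_{\theta\theta}\cine(\gamma)$, in the manner of Phong and Stein \cite{PS97}. Then on \emph{every} dyadic box the rescaled slope $\gamma_\theta$ has gradient of size one (Lemma \ref{lembox}). This is all that the $L^2$ estimate needs, so the case analysis and the iteration disappear.
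\item[(2)] Local smoothing with polynomial dependence on the curvatures, a version of which is stated in \cite[Claim 5.2]{CG24}, follows from the constant coefficient case in one step (Lemma \ref{lemLS}). The approximation by osculating cones is borrowed from Pramanik and Seeger \cite{PS07}.
\item[(3)] If $\cine(\gamma)\equiv0$, all the curves locally solve one second order differential equation. A Venetian blind construction then applies without any classification of $\gamma$ (Lemma \ref{lemnik}). Constructions of this type are classical; for versions with curves, which prove much more, see \cite{CC19,CMT23,CFMMT26}.
\end{enumerate}

\noindent{\bf Notation.}
\begin{enumerate}
\item Implicit constants, and constants called $C$, may depend on $\gamma$, on $p$, and on the order of a derivative being estimated.
\item The variables dual to $(x,y)$ are $(\xi,\eta)$. A Schwartz function has \underline{frequency $\lambda$} if its Fourier transform is supported in $\lambda/2\le|\eta|\le2\lambda$.
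\item $P_k$ and $P_{\le k}$ are smooth Littlewood--Paley projections in $y$, and $P_kf$ has frequency $2^k$.
\item A family of functions is \underline{uniformly smooth} if it is bounded in $C^n$ for each $n$.
\end{enumerate}

\section{Strong degeneracy and Nikodym sets}\label{secnik}

In this section we prove that $\mc{M}_{\gamma,\epsilon}$ is unbounded when $\gamma$ is strongly degenerate. The other half of Theorem \ref{thmA} is contained in Theorem \ref{thmB}. The next lemma does not assume \eqref{normal}.

\begin{lemma}\label{lemnik}
Let $\gamma$ be analytic on an open rectangle $V\times I$, with $\cine(\gamma)\equiv0$ and $\gamma_v\not\equiv0$. Then $\sup_{v\in V}\int_I|f(x-\theta,y-\gamma(v,\theta))|\,d\theta$ is unbounded on $L^p(\R^2)$ for all $p<\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemnik}]
After shrinking the rectangle, $\gamma$ has bounded derivatives, $|\gamma_v|\gtrsim1$, and $-\gamma_{\theta\theta}=\kappa(\gamma_\theta)$ for some $\kappa\in C_c^\infty(\R)$. If $\gamma_{\theta\theta}\equiv0$, take $\kappa=0$. Otherwise use $(v,\gamma_\theta)$ as coordinates near a point where $\gamma_v\gamma_{\theta\theta}\ne0$. In these coordinates the $v$-derivative of $\gamma_{\theta\theta}$ is $\cine(\gamma)/\gamma_{\theta\theta}=0$.

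By an affine change of $\theta$, assume $I=(-2,2)$. For $z=(x,y)\in[0,1]^2$ and $v\in V$, the curve
\begin{equation}
Y_{z,v}(X):=y-\gamma(v,x-X),\qquad 0\le X\le1,
\end{equation}
solves $Y''=\kappa(Y')$. A \underline{pencil} at $X$ consists of the solutions with a given value $Y(X)$ and with $Y'(X)$ in a given compact interval. The length of this interval is its \underline{aperture}. Since $|\gamma_v|\gtrsim1$, a change of $v$ by $O(\delta)$ moves $Y_{z,v}(X)$ to the nearest point of $\delta\Z$. We call this \underline{rounding} at $X$. It moves the whole curve by $O(\delta)$ in $C^1$.

Give every $z$ the midpoint of $V$ as its parameter, and round at $0$ with a small fixed $\delta$. The curves now lie in finitely many pencils at $0$, of total aperture at most some $L>0$. Take a large integer $N$, and put $h=1/N$ and $X_i=ih$. We round successively at $X_1,\dots,X_{N-1}$. We claim that, if each rounding is fine enough, the curves after step $i$ lie in finitely many pencils at $X_i$ of total aperture at most $(1+Ch)^iL$.

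On a pencil at $X_i$ of aperture $\alpha$, parametrized by $u=Y'(X_i)$, the differential equation gives
\begin{equation}\label{ode}
\partial_uY'(X)=1+O(h),\qquad \partial_uY(X)=(X-X_i)(1+O(h)),\qquad X_i\le X\le X_{i+1}.
\end{equation}
Thus rounding at $X_{i+1}$ sends its curves to at most $(1+O(h))\alpha h/\delta+2$ points of $\delta\Z$. By \eqref{ode}, the curves sent to one point had slopes in an interval of length $(1+O(h))\delta/h$. Rounding lengthens this interval by $O(\delta)$, which preserves the form of the bound. So the pencil is replaced by pencils at $X_{i+1}$ of total aperture at most $(1+O(h))\alpha+O(\delta/h)$. There are finitely many pencils at $X_i$, and the claim follows on taking $\delta$ small.

By the claim and \eqref{ode}, the pencils at $X_i$ cover a compact set of area $O(Lh^2)$ above $[X_i,X_{i+1}]$. At step $i$, fix an open neighborhood $E_i$ of this set, of area $O(Lh^2)$. Make all later roundings so fine that the arcs above $[X_i,X_{i+1}]$ stay in $E_i$ and the parameters stay in a compact subset of $V$. Then $E=\bigcup_iE_i$ has area $O(L/N)$, and for every $z\in[0,1]^2$ it contains the graph of some $Y_{z,v}$. The maximal function of $1_E$ is therefore at least $1$ on $[0,1]^2$. Let $N\to\infty$.
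\end{proof}

Now let $\gamma$ be strongly degenerate. If $\cine(\gamma)\equiv0$, the lemma applies directly. Otherwise $a\ge1$ and $\cine(v^aH)\equiv0$. By a dilation in $y$, an $L^p$ bound for $\mc{M}_{\gamma,\epsilon}$ gives the same bound for $\delta^{-a}\gamma(\delta v,\theta)$, $0<\delta<1$. By Fatou's lemma the bound passes to the limit $v^aH(\theta)$, contradicting Lemma \ref{lemnik}.

\begin{remark}
The first rounding can start from any choice of parameters in a compact subset of $V$, and can be arbitrarily fine, because $N$ is chosen afterwards. So the construction can be repeated, with the parameters converging uniformly and the curves staying in all the earlier sets $E$. In the limit one gets a Nikodym set of measure zero, for $\gamma$ or for $v^aH$. The passage to $v^aH$ cannot be avoided; see \cite[Example 1.1]{CCGSYZ26}.
\end{remark}

\section{The exponent $p_\gamma$}

From now on $\gamma$ is not strongly degenerate. Then $H$ is not constant; let $\mfq_1$ be the order of vanishing of $H-H(0)$. Every $\gamma_r$ equals $v^aH(t)$ plus terms with higher powers of $v$. Hence $\mfp_0\ge a$ and $(a,\mfq_1)\in\rn(\gamma_r)$, so $\mf{d}(\gamma_r)\le\mfq_1$. The same holds for $\gamma^-$, and therefore $p_\gamma<\infty$.

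For $m>0$ and $k=0,1$, let $\omega_k(r,m)$ be the least value of $\mfp+m\mfq$ over the monomials of $\gamma_r$ with $\mfq\ge k$. Put
\begin{equation}
\mf{d}(r,m):=\frac{\omega_1(r,m)-\omega_0(r,m)}{m}=\frac{\max\{0,\,\omega_1(r,m)-\mfp_0\}}{m}.
\end{equation}
When positive, this is the height above $(\mfp_0,0)$ of the supporting line $\mfp+m\mfq=\omega_1(r,m)$ of $\rn(\gamma_r)$. Thus $\mf{d}(\gamma_r)=\sup_{m>0}\mf{d}(r,m)$.

\subsection{Examples showing sharpness}

Suppose that $\mc{M}_{\gamma,\epsilon}$ is bounded on $L^p$. If $f$ is the indicator function of the $\delta$-ball at the origin, then $\mc{M}_{\gamma,\epsilon}f\gtrsim\delta$ at all points $(\theta,\gamma(v,\theta))$ with $|v|,|\theta|\le\epsilon$. These fill a set of positive area, since $\gamma_v\not\equiv0$. So $\delta\lesssim\delta^{2/p}$, and $p\ge2$.

Next fix $m>0$ and a shift $r$ with $\mfp_0<\infty$. For $0<v\le\delta$ and $|t|\le\delta^m$ we have $|\gamma_r(v,t)-\gamma_r(v,0)|<A\delta^{\omega_1}$, with $A$ independent of $\delta$. Let $f$ be the indicator function of $\{|x|<2,\ |y|<A\delta^{\omega_1}\}$. For small $\delta$,
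\begin{equation}
\mc{M}_{\gamma,\epsilon}f(x,\gamma_r(v,0))\ge\delta^m,\qquad |x|\le1,\quad 0<v\le\delta .
\end{equation}
These points fill an area comparable to $\delta^{\mfp_0}$. Hence $\delta^{mp+\mfp_0}=O(\delta^{\omega_1})$ as $\delta\to0$, which gives $p\ge\mf{d}(r,m)$. Arguing likewise for $\gamma^-$, we obtain $p\ge p_\gamma$.

\subsection{Comparison with the algorithm}

This subsection only identifies \eqref{defp} with the exponent of \cite{CG24}, and is not used later. Define the non-zero polynomial $\Pi_{r,m}$ by
\begin{equation}
\gamma_r(v,v^mt)-\gamma_r(v,0)=v^{\omega_1(r,m)}\big(\Pi_{r,m}(t)+o(1)\big),\qquad v\to0^+ .
\end{equation}
Its terms correspond to the monomials with $\mfq\ge1$ on the supporting line. Similarly, $v^{-\omega_0(r,m)}\gamma_r(v,v^mt)$ tends to a non-zero polynomial. Both limits are locally uniform in $t$. Therefore, if $r-\rho=\zeta v^m+o(v^m)$ with $\zeta\in\R$, then
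\begin{equation}\label{inv}
\mf{d}(r,m)=\mf{d}(\rho,m),\qquad \Pi_{r,m}(t)=\Pi_{\rho,m}(t+\zeta)-\Pi_{\rho,m}(\zeta).
\end{equation}

In this notation the algorithm of \cite[Subsection 1.2]{CG24} generates pairs $(\rho,\mu)$, which we call \underline{stages}, starting from $(0,0)$. Given a stage $(\rho,\mu)$, a number $m>\mu$ with $\Pi_{\rho,m}''\not\equiv0$, and a real root $\zeta\ne0$ of $\Pi_{\rho,m}''$, it creates a stage $(\rho',m)$ with
\begin{equation}
\rho'=\rho+\zeta v^m+o(v^m).
\end{equation}
The last term is zero, except where an infinite chain of substitutions is performed in one final step. The output is $\max\{2,\mf{D}\}$, where
\begin{equation}\label{defD}
\mf{D}:=\sup\{\mf{d}(\rho,m):(\rho,\mu)\text{ is a stage},\ m>\mu\}.
\end{equation}
To be exact, at a stage with $\mu>0$, \cite{CG24} omits the initial range of $m\ge\mu$ in which the supporting line passes through the upper vertex of the edge just used. Only the value at the right end of this range, possibly $m=\infty$, is kept. This does not affect \eqref{defD}: the function $\mf{d}(\rho,\cdot)$ is monotone on that range, and by \eqref{inv} its value at $\mu$ is accounted for by the earlier stages.

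\begin{lemma}\label{lemalg}
We have $\max\{2,\mf{D}\}=\max\{2,\sup_r\mf{d}(\gamma_r)\}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemalg}]
We must show that $\mf{d}(r,m)\le\max\{2,\mf{D}\}$ for all $r$ and $m$. Among the stages with $\mu<m$ and $r-\rho=o(v^\mu)$, take one with the largest $\mu$. This is possible since each such $\mu$ is $0$ or an exponent occurring in $r$. If $r-\rho=O(v^m)$, then $\mf{d}(r,m)=\mf{d}(\rho,m)\le\mf{D}$.

Otherwise $r-\rho=\zeta v^n+o(v^n)$ with $\zeta\ne0$ and $\mu<n<m$. By maximality of $\mu$, either $\Pi_{\rho,n}$ is linear or $\Pi''_{\rho,n}(\zeta)\ne0$. By \eqref{inv}, $\Pi_{r,n}$ then has a term of degree one or two, so that $\omega_1(r,m)\le\omega_1(r,n)+2(m-n)$. Also $\omega_0(r,m)\ge\omega_0(r,n)$ and $\mf{d}(r,n)=\mf{d}(\rho,n)\le\mf{D}$. Hence $m\,\mf{d}(r,m)\le n\mf{D}+2(m-n)$.
\end{proof}

The fractional powers in the algorithm presuppose $v>0$, so it is to be run for both $\gamma^+$ and $\gamma^-$. By Lemma \ref{lemalg} the larger output is \eqref{defp}. Both signs are needed: for $\gamma=(\theta^2+v)^3+v^3$ the run for $\gamma^+$ returns $2$, whereas $\mf{d}(\gamma^-_r)=3$ for $r=v^{1/2}$.

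\section{Puiseux roots and boxes}\label{secbox}

It remains to prove the upper bound in Theorem \ref{thmB}. We use the following classical factorization; see for instance \cite{PS97}.

\begin{theorem}[Weierstrass, Newton--Puiseux]
Let $F\not\equiv0$ be analytic near the origin of $\R^2$. There are integers $M\ge1$ and $\alpha,n\ge0$, an analytic $U$ with $U(0,0)\neq0$, and complex valued analytic functions $z_1,\dots,z_n$ vanishing at $0$, such that $F(v^M,\theta)=U(v,\theta)\,v^{\alpha}\prod_{i=1}^n(\theta-z_i(v))$ near the origin.
\end{theorem}

It suffices to take the supremum over $0<v\le\epsilon$, with $\gamma$ replaced by each of $\gamma(\pm v^M,\theta)$. This replacement preserves \eqref{normal} and the failure of strong degeneracy. It stretches Newton polyhedra horizontally, so $\mf{d}(\gamma_r)\le p_\gamma$ still holds for all shifts, where $p_\gamma$ keeps its original value. We let $a$ and $H$ refer to the new function. For suitable $M$ we then have
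\begin{equation}\label{factor}
\begin{split}
F^1&:=\gamma_{\theta\theta}=U_1\,v^{a}\prod_i(\theta-z_{1,i}(v)),\\
F^2&:=v\cine(\gamma)=U_2\,v^{2a+\beta}\prod_i(\theta-z_{2,i}(v)),
\end{split}
\end{equation}
with $\beta\ge0$ and
\begin{equation}\label{beta}
\beta=0\quad\text{if }a\ge1 .
\end{equation}
Let us check the powers of $v$. If $a=0$, then $H''\not\equiv0$ by \eqref{normal}. If $a\ge1$, then \eqref{wronsk} is not identically zero. So it is the leading term of $F^2$, and again $H''\not\equiv0$. Set
\begin{equation}
b:=\max\{a,1\},
\end{equation}
so that $\gamma(v,\theta)-\gamma(0,\theta)$ is divisible by $v^b$.

Let $\mc{Z}$ be the finite set of shifts consisting of $0$ and the real parts of the roots in \eqref{factor}. Given $0<v_0\le\epsilon$ and $|\theta_0|\le\epsilon$, choose $r\in\mc{Z}$ with $r(v_0)$ nearest to $\theta_0$, and put $t_0:=\theta_0-r(v_0)$. If $t_0\ne0$, we call $(r,v_0,t_0)$ \underline{admissible}. Note that $|t_0|\le\epsilon$.

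For $F=\sum c_{\mfp,\mfq}v^{\mfp}t^{\mfq}$, write $[F]:=\sum|c_{\mfp,\mfq}||v|^{\mfp}|t|^{\mfq}$. To an admissible triple we attach
\begin{equation}
\Gamma(v,t):=\gamma_r(v,t)-\gamma_r(v,0),\quad \ell:=|t_0|,\quad S:=[\Gamma](v_0,t_0),\quad W:=\min\{S\ell^{-p_\gamma},v_0^b\},
\end{equation}
together with the rescaled curves and their vertical velocity,
\begin{equation}
G(s,\tau):=S^{-1}\Gamma(v_0s,t_0\tau),\qquad \mc{V}(s,\tau):=v_0\,(\gamma_v)_r(v_0s,t_0\tau).
\end{equation}

\begin{lemma}\label{lembox}
There are small $\epsilon,c>0$ such that the following hold on $R:=[1-2c,1+2c]^2$, uniformly over admissible triples.
\begin{enumerate}
\item[(1)] $G$ and $\mc{V}/W$ are uniformly smooth.
\item[(2)] Either $|G_{\tau\tau}|\gtrsim1$ on all of $R$, or $|G_{s\tau}|\gtrsim1$ on all of $R$.
\item[(3)] $S\gtrsim v_0^a\ell^C$, and $|G_{\tau\tau}|,\ |\cine(G)|\gtrsim v_0^\beta\ell^C$.
\end{enumerate}
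\end{lemma}

\begin{proof}[Proof of Lemma \ref{lembox}]
An analytic germ $F$ is a finite sum of monomials from its own Taylor series, each multiplied by an analytic function. Hence, for $(v_0,t_0)$ near the origin,
\begin{equation}\label{major}
\big|\partial_s^i\partial_\tau^{j}\big(F(v_0s,t_0\tau)\big)\big|\lesssim_F[F](v_0,t_0),\qquad |s|,|\tau|\le2,\quad i,j\ge0 .
\end{equation}
We apply this only to finitely many germs.

(1) The claim for $G$ is \eqref{major}. Since $v^{b-1}$ divides $\gamma_v$, the function $\mc{V}/v_0^b$ is uniformly smooth. By the chain rule,
\begin{equation}
\mc{V}=\partial_s\big(\gamma_r(v_0s,0)\big)+SG_s-t_0^{-1}v_0r'(v_0s)\,SG_\tau .
\end{equation}
The three terms and their derivatives are $O(v_0^{\mfp_0})$, $O(S)$ and $O(S/\ell)$, the first being absent if $\mfp_0=\infty$. If $\mfp_0<\infty$, then $(\mfp_0,p_\gamma)\in\rn(\gamma_r)$. The maximum of $v_0^{\mfp}\ell^{\mfq}$ over this polyhedron is attained at a vertex, so $v_0^{\mfp_0}\ell^{p_\gamma}\lesssim S$. Thus $\mc{V}/(S\ell^{-p_\gamma})$ is uniformly smooth too.

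For the other two items we use the choice of $r$. Every root $z$ in \eqref{factor} satisfies $\ell\le|\theta_0-z(v_0)|$, and therefore
\begin{equation}
[\,t+r-z\,](v_0,t_0)\lesssim\ell+|r(v_0)-z(v_0)|\le3|\theta_0-z(v_0)|.
\end{equation}
Here we used that $[w]\lesssim|w|$ near $0$ for an analytic function $w$ of $v$ alone. Since $[\,\cdot\,]$ is submultiplicative, it follows that
\begin{equation}\label{nocancel}
[F^i_r](v_0,t_0)\lesssim|F^i_r(v_0,t_0)|,\qquad i=1,2 .
\end{equation}

(2) Write $\Gamma=w(v)t+\widetilde\Gamma$, with $\widetilde\Gamma$ divisible by $t^2$. We have $w(0)=0$ by \eqref{normal}, so $[w]\lesssim|vw'|$. At the point $(v_0,t_0)$, the bounds \eqref{nocancel} and \eqref{major} give
\begin{equation}
[\widetilde\Gamma]\le t^2[\Gamma_{tt}]\lesssim|t^2\Gamma_{tt}|,\qquad
[wt]\lesssim|vtw'|\lesssim|vt\Gamma_{vt}|+[\widetilde\Gamma].
\end{equation}
Adding, we get $S\lesssim|t^2\Gamma_{tt}|+|vt\Gamma_{vt}|$. This says that $|G_{\tau\tau}|+|G_{s\tau}|\gtrsim1$ at $(1,1)$. Item (2) follows from (1) when $c$ is small.

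(3) By \eqref{major} and \eqref{nocancel}, $|F^i_r(v_0s,t_0\tau)|\ge\frac12|F^i_r(v_0,t_0)|$ on $R$ when $c$ is small. By \eqref{factor} this is $\gtrsim v_0^a\ell^C$ for $i=1$, and $\gtrsim v_0^{2a+\beta}\ell^C$ for $i=2$. Moreover,
\begin{equation}
G_{\tau\tau}=\ell^2S^{-1}F^1_r(v_0s,t_0\tau),\qquad s\cine(G)=\ell^4S^{-2}F^2_r(v_0s,t_0\tau).
\end{equation}
The lower bound for $S$ follows from $|G_{\tau\tau}|\lesssim1$. The other two follow from $S\lesssim v_0^a$, which holds because $v^a$ divides $\Gamma$.
\end{proof}

\section{Sharp $L^p$ bounds: Estimates at unit scale}

In this section $G$ and $\psi$ range over uniformly smooth families on $R$, with $G$ real and $\psi$ supported in $\frac12R:=[1-c,1+c]^2$. Put
\begin{equation}
T_\psi f(x,y,s):=\int f(x-\tau,y-G(s,\tau))\psi(s,\tau)\,d\tau .
\end{equation}
For fixed $s$ this operator has the multiplier
\begin{equation}
\mf{m}(s,\xi,\eta):=\int e^{-i(\xi\tau+\eta G(s,\tau))}\psi(s,\tau)\,d\tau .
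\end{equation}

\subsection{The $L^2$ estimate}

The next lemma is standard. Its second case is H\"ormander's argument \cite{Hor73}.

\begin{lemma}\label{lemL2}
Suppose that $|G_{\tau\tau}|\gtrsim1$ on $R$, or that $|G_{s\tau}|\gtrsim1$ on $R$. If $p\ge2$ and $f$ has frequency $\lambda>0$, then
\begin{equation}
\|T_\psi f\|_{L^p(\R^3)}\lesssim(1+\lambda)^{-1/p}\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemL2}]
By Plancherel's theorem and interpolation with $L^\infty$, it suffices to show $\int|\mf{m}|^2ds\lesssim(1+|\eta|)^{-1}$. In the first case this follows from van der Corput's lemma. In the second, expand the square. The quotient $(G(s,\tau)-G(s,\tau'))/(\tau-\tau')$ is uniformly smooth, and its $s$-derivative has size $\gtrsim1$. Two integrations by parts in $s$ give
\[
\int|\mf{m}|^2ds\lesssim\int_0^2\!\!\int_0^2(1+|\eta||\tau-\tau'|)^{-2}\,d\tau\,d\tau'\lesssim(1+|\eta|)^{-1}.\qedhere
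\]
\end{proof}

\subsection{Local smoothing with a polynomial loss}

\begin{theorem}[Sogge \cite{Sog91}; Mockenhaupt, Seeger and Sogge \cite{MSS93}]\label{thmMSS}
For $2<p<\infty$ there is $\sigma\in(0,1)$ such that
\begin{equation}
\big\|e^{itD_x^2/D_y}g\big\|_{L^p(\R^2\times[-1,1])}\lesssim\mu^{\frac12-\frac1p-\sigma}\|g\|_p
\end{equation}
whenever $\mu\ge1$ and $\widehat g$ is supported in $\{|\xi|\le2\mu,\ \mu/2\le|\eta|\le2\mu\}$.
\end{theorem}

This is the local smoothing theorem for the single phase $x\xi+y\eta+t\xi^2/\eta$, that is, for the wave equation in null coordinates. No cutoff in $(x,y)$ is needed, because the kernel decays rapidly outside a fixed ball.

\begin{lemma}\label{lemLS}
Let $2<p<\infty$ and $K\ge1$, and suppose that $|G_{\tau\tau}|,|\cine(G)|\ge1/K$ on $R$. If $f$ has frequency $\lambda>0$, then
\begin{equation}
\|T_\psi f\|_{L^p(\R^3)}\lesssim K^C\lambda^{-\frac1p-\frac\sigma3}\|f\|_p .
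\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemLS}]
Write $A\lessapprox B$ for $A\lesssim K^CB$. We may assume that $K$ is large. We may also assume that $h:=\lambda^{-1/3}\le K^{-4}$, since otherwise Minkowski's inequality suffices. After a partition of unity into $O(K^8)$ pieces, $\psi$ has derivatives $\lessapprox1$ and is supported within $K^{-4}$ of a point $(s_0,\tau_0)\in\frac12R$. After a shear, $G_\tau(s_0,\tau_0)=0$, so that $|G_\tau|\lesssim K^{-4}$ on $\supp\psi$.

Let $J:=[s_0-K^{-4},s_0+K^{-4}]$. For $s\in J$ and $|u|\le K^{-2}$, the equation $G_\tau(s,\tau)=u$ has a unique solution $\tau(s,u)$, because $|G_{\tau\tau}|\ge1/K$. The Legendre transform $\Phi(s,u):=u\tau(s,u)-G(s,\tau(s,u))$ has derivatives $\lessapprox1$, and implicit differentiation gives
\begin{equation}\label{legendre}
\Phi_{uu}=1/G_{\tau\tau},\qquad \Phi_{suu}=-\cine(G)/G_{\tau\tau}^3 .
\end{equation}

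Put $u=-\xi/\eta$. Take $\chi\in C_c^\infty(-1,1)$ whose integer translates sum to $1$. For $u_\nu:=\nu h$ with $\nu\in\Z$ and $|u_\nu|\le K^{-3}$, define $\widehat{f_\nu}:=\chi(u/h-\nu)\widehat f$. On the spectrum of $f-\sum f_\nu$ we have $|u|\ge K^{-3}/2$, so $|\xi+\eta G_\tau|\gtrsim K^{-3}(|\xi|+|\eta|)$ on $\supp\psi$. By integration by parts, the corresponding part of $\mf{m}$ and its derivatives in $(\xi,\eta)$ are $\lessapprox(|\xi|+|\eta|)^{-3}$. Its kernel has $L^1$ norm $\lessapprox\lambda^{-1}$, so it remains to estimate $\sum T_\psi f_\nu$.

For $|u|\le K^{-2}$, change the variable of integration in $\mf{m}$ to
\[
w=\sgn(\tau-\tau(s,u))\,|\Phi(s,u)-u\tau+G(s,\tau)|^{1/2}.
\]
By Taylor's formula, $w$ has derivatives $\lessapprox1$ and $w_\tau\gtrsim1/K$. So the new amplitude $\widetilde\psi$ has derivatives $\lessapprox1$, and stationary phase gives, for $|\eta|\simeq\lambda$,
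\begin{equation}
\mf{m}=e^{i\eta\Phi}\int e^{\pm i\eta w^2}\widetilde\psi(s,u,w)\,dw=\lambda^{-1/2}e^{i\eta\Phi(s,u)}\mf{a}(s,u,\eta),\qquad |\partial_u^i(\lambda\partial_\eta)^j\mf{a}|\lessapprox1 .
\end{equation}
Now expand $\Phi$ about $u_\nu$. With $t_\nu(s):=\frac12\Phi_{uu}(s,u_\nu)$,
\begin{equation}
\eta\Phi(s,u)=\eta\Phi(s,u_\nu)-(\xi+u_\nu\eta)\Phi_u(s,u_\nu)+t_\nu(s)\frac{(\xi+u_\nu\eta)^2}{\eta}+\mc{E}.
\end{equation}
The first two terms are linear in $(\xi,\eta)$ and only produce a translation. Use the linear coordinates $\xi'=(\xi+u_\nu\eta)/(\lambda h)$ and $\eta'=\eta/\lambda$, in which $\widehat{f_\nu}$ is supported in $|\xi'|\le2$, $1/2\le|\eta'|\le2$. Near this set the cubic remainder $\mc{E}$ and its derivatives in $(\xi',\eta')$ are $\lessapprox\lambda h^3=1$. So $\mf{a}e^{i\mc{E}}$ acts on $f_\nu$ by a kernel of $L^1$ norm $\lessapprox1$, and
\begin{equation}
\|T_\psi f_\nu(\cdot,\cdot,s)\|_p\lessapprox\lambda^{-1/2}\big\|e^{it_\nu(s)(D_x+u_\nu D_y)^2/D_y}f_\nu\big\|_p,\qquad s\in J .
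\end{equation}
By \eqref{legendre}, $|t_\nu|\le K$ and $|t_\nu'|\gtrsim1/K$ on $J$. Take $t=t_\nu(s)/K$ as the time variable, and $\mu(\xi',\eta')$ as the frequency variables, where $\mu=K\lambda h^2$. The propagator becomes that of Theorem \ref{thmMSS}, and we obtain
\begin{equation}\label{sector}
\|T_\psi f_\nu\|_{L^p(\R^3)}\lessapprox\lambda^{-1/2}(\lambda h^2)^{\frac12-\frac1p-\sigma}\|f_\nu\|_p .
\end{equation}

There are $O(1/h)$ sectors. They overlap boundedly, and their smooth projections have kernels bounded in $L^1$. Interpolation between $p=2$ and $p=\infty$ therefore gives
\begin{equation}
\Big\|\sum_\nu T_\psi f_\nu\Big\|_p\lesssim h^{-(1-\frac2p)}\Big(\sum_\nu\|T_\psi f_\nu\|_p^p\Big)^{1/p},\qquad \sum_\nu\|f_\nu\|_p^p\lesssim\|f\|_p^p .
\end{equation}
Together with \eqref{sector} this proves the lemma, because
\[
h^{-(1-\frac2p)}\lambda^{-\frac12}(\lambda h^2)^{\frac12-\frac1p-\sigma}=\lambda^{-\frac1p-\frac\sigma3}.\qedhere
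\]
\end{proof}

\section{Sharp $L^p$ bounds: Summing over the boxes}

Take $\epsilon$ and $c$ from Lemma \ref{lembox}; they do not depend on $p$. For each $r\in\mc{Z}$ and each sign of $t_0$, tile the $(\log v_0,\log|t_0|)$-plane by squares of side $c/10$. Select one admissible triple $Q=(r,v_0,t_0)$ from each square that contains one. Define $j=j_Q$ and $l=l_Q$ by
\begin{equation}
2^{-j-1}<v_0\le2^{-j},\qquad 2^{-l-1}<\ell\le2^{-l}.
\end{equation}
Each pair $(j,l)$ occurs $O(1)$ times. Fix a smooth $\psi\ge0$ supported in $\frac12R$ and equal to $1$ on $[1-c/2,1+c/2]^2$, and put
\begin{equation}
\psi_Q(v,\theta):=\psi\Big(\frac v{v_0},\frac{\theta-r(v)}{t_0}\Big),\qquad
\mc{M}_Qf:=\sup_v\Big|\int f(x-\theta,y-\gamma(v,\theta))\psi_Q(v,\theta)\,d\theta\Big| .
\end{equation}
Then $\sum_Q\psi_Q\lesssim1$ everywhere. Also $\sum_Q\psi_Q\ge1$ on $(0,\epsilon]\times[-\epsilon,\epsilon]$, except on the finitely many curves $\theta=r(v)$, $r\in\mc{Z}$.

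\begin{lemma}\label{lemone}
Let $p_\gamma<p<\infty$. There is $\delta>0$ such that, for every $Q$, every $k\ge1$ and every $f$ of frequency $\lambda=2^{bj+k}$,
\begin{equation}
\|\mc{M}_Qf\|_p\lesssim2^{-\delta(k+l)}\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemone}]
Normalize $\|f\|_p=1$. Let $A_\psi f(x,y,s)$ be the integral defining $\mc{M}_Qf$, taken at $v=v_0s$. The function $\widetilde f(x,y):=f(t_0x,Sy)$ has frequency $\lambda S$, and
\begin{equation}
A_\psi f\big(r(v_0s)+t_0x,\ \gamma_r(v_0s,0)+Sy,\ s\big)=\ell\,T_\psi\widetilde f(x,y,s).
\end{equation}
So $\|A_\psi f\|_{L^p(\R^3)}\lesssim\ell B$, where $B$ is the bound at frequency $\lambda S$ from either Lemma \ref{lemL2} or Lemma \ref{lemLS}. Both apply by Lemma \ref{lembox}, the second with $K\lesssim2^{\beta j+Cl}$. Differentiating under the integral in $\theta$, we find
\begin{equation}
\partial_sA_\psi f=A_{\psi_1}f-A_{\mc{V}\psi}\,\partial_yf,\qquad \psi_1:=\psi_s-t_0^{-1}v_0r'(v_0s)\psi_\tau .
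\end{equation}
The amplitudes $\ell\psi_1$ and $\mc{V}\psi/W$ are uniformly smooth, and $\|\partial_yf\|_p\lesssim\lambda$. Hence $\|\partial_sA_\psi f\|_{L^p(\R^3)}\lesssim(\ell^{-1}+\lambda W)\ell B$. The inequality $\sup_s|A|^p\le p\int|A|^{p-1}|\partial_sA|\,ds$ and H\"older's inequality now give
\begin{equation}\label{sobolev}
\|\mc{M}_Qf\|_p^p\lesssim\ell^p(\ell^{-1}+\lambda W)B^p .
\end{equation}

First use Lemma \ref{lemL2} and $W\le S\ell^{-p_\gamma}$. This yields
\begin{equation}\label{E1}
\|\mc{M}_Qf\|_p^p\lesssim\ell^p\,\frac{\ell^{-1}+\lambda S\ell^{-p_\gamma}}{1+\lambda S}\lesssim2^{-(p-p_\gamma)l}.
\end{equation}
Next use $\lambda W\le2^k$ and $\lambda S\gtrsim2^{k+(b-a)j-Cl}$ in \eqref{sobolev}. Lemma \ref{lemL2} and Lemma \ref{lemLS} yield, respectively,
\begin{equation}\label{E2}
\|\mc{M}_Qf\|_p^p\lesssim2^{Cl-(b-a)j},\qquad \|\mc{M}_Qf\|_p^p\lesssim2^{Cl+C\beta j-p\sigma k/3}.
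\end{equation}
If $a\ge1$, then $j$ is absent from the second bound, by \eqref{beta}. If $a=0$, then $b-a=1$, and a weighted geometric mean of the two bounds cancels $j$. Either way, $\|\mc{M}_Qf\|_p^p\lesssim2^{Cl-\delta_0k}$ for some $\delta_0>0$. A geometric mean of this and \eqref{E1}, with almost all the weight on \eqref{E1}, proves the lemma.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmB}]
The case $p=\infty$ is trivial. Let $p_\gamma<p<\infty$, and let $f\in C_c^\infty(\R^2)$ be non-negative. For $0<v\le\epsilon$,
\begin{equation}
\int_{-\epsilon}^\epsilon f(x-\theta,y-\gamma(v,\theta))\,d\theta\le\sum_Q\int f(x-\theta,y-\gamma(v,\theta))\psi_Q(v,\theta)\,d\theta .
\end{equation}
In the term indexed by $Q$, split $f=P_{\le bj}f+\sum_{k\ge1}P_{bj+k}f$ with $j=j_Q$.

On the support of $\psi_Q$ we have $|\gamma(v,\theta)-\gamma(0,\theta)|\lesssim2^{-bj}$. Therefore
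\begin{equation}
|P_{\le bj}f(x-\theta,y-\gamma(v,\theta))|\lesssim M_2f(x-\theta,y-\gamma(0,\theta)),
\end{equation}
where $M_2$ is the Hardy--Littlewood maximal operator in $y$. Since $\sum_Q\psi_Q\lesssim1$, the low frequencies contribute at most a constant times the integral of the right side over a fixed interval of $\theta$. This does not depend on $v$, and its $L^p$ norm is $\lesssim\|f\|_p$ by Minkowski's inequality.

For given $v$ and $l$, only $O(1)$ of the $Q$ with $l_Q=l$ contribute. So the high frequencies are bounded, uniformly in $v$, by a constant times
\begin{equation}
\sum_{k\ge1}\sum_{l\ge0}\Big(\sum_{Q:\,l_Q=l}(\mc{M}_QP_{bj_Q+k}f)^p\Big)^{1/p}.
\end{equation}
By Lemma \ref{lemone}, the $L^p$ norm of this is
\begin{equation}
\lesssim\sum_{k,l}2^{-\delta(k+l)}\Big(\sum_{n\in\Z}\|P_nf\|_p^p\Big)^{1/p}\lesssim\|f\|_p ,
\end{equation}
the last step by interpolation between $p=2$ and $p=\infty$. This completes the proof of Theorem \ref{thmB}, and with it that of Theorem \ref{thmA}.
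\end{proof}

\begin{remark}
The upper bound used $\mf{d}(\gamma_r)\le p_\gamma$ only for $r\in\mc{Z}$. In view of the sharpness, it is therefore enough in \eqref{defp} to test $r=0$ and the real parts of the finitely many Puiseux roots of $\gamma^\pm_{\theta\theta}\cine(\gamma^\pm)$.
\end{remark}

\end{document}
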